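\documentclass[a4paper,12pt]{article}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}
\usepackage{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\arccosh}{arccosh}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\bx{{\bf x}}
\def\bp{{\bf p}}
\def\bL{{\bf L}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cK{{\mathcal K}}
\def\cR{{\mathcal R}}
\def\Ve{V_{\rm eff}}

\begin{document}

\title{A short proof of exponential stability in the perturbed central
  force problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bambusi, Fus\`e and Sansottera proved that the Hamiltonian of the spatial
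central force problem is quasiconvex off an analytic hypersurface, unless the
potential is Keplerian or Harmonic, and deduced exponential stability under
analytic perturbations. Their proof uses computer algebra at the minima of the
effective potential and a separate asymptotic analysis at its maxima. We give a
short proof by hand, which treats both cases at once and assumes only that the
potential is analytic. It rests on one Abel inversion at fixed energy and ends
with the equation $n=\min\{n^2,2\}$.
\end{abstract}

\section{Introduction and statement of the main result}\label{sec:intro}

By Nekhoroshev's theorem \cite{Nek77}, the actions of a quasiconvex integrable
system remain almost constant, under a small analytic perturbation, for
exponentially long times. The theorem extends to superintegrable systems
\cite{Fas95,Blaom}, for which quasiconvexity is required only in the actions
that enter the Hamiltonian. In a concrete problem the work lies in checking
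this hypothesis, because the Hamiltonian is seldom an explicit function of the
actions.

For the spatial central force problem the check was begun in \cite{BF17} and
completed by Bambusi, Fus\`e and Sansottera in \cite{BFS}: only the Keplerian
and the Harmonic potentials are degenerate. In this paper we give an elementary
proof of their theorem.

To state it, let $V\colon(0,\infty)\to\R$ be real analytic and consider
\begin{equation}\label{ham}
H(\bx,\bp)=\frac{|\bp|^2}{2}+V(r)\ ,\qquad r=|\bx|\ ,\qquad
H_\epsilon=H+\epsilon P\ ,
\end{equation}
where $(\bx,\bp)\in\R^6$ and $P$ is real analytic for $\bx\neq0$. Put
$\bL=\bx\times\bp$ and $L=|\bL|$. We call $V$ \emph{Keplerian} if $V=V_0-k/r$
and \emph{Harmonic} if $V=V_0+kr^2$, with $k>0$ and $V_0\in\R$.

Let $\Omega$ be the set of points with $L>0$ along whose unperturbed orbit $r$
is a nonconstant periodic function of time. Such an orbit has an \emph{apsidal
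angle} $\Theta$, the angle swept from a pericentre to the next apocentre. The
set $\Omega$ is open, and $\Theta$ is locally an analytic function of the
energy and of $L$ (see Section~\ref{sec:aa}). We write $\partial_L\Theta$ for
its derivative at fixed energy, and define the invariant set
$\cK\coloneqq\cK_1\cup\cK_2\cup\cK_3$ by
\begin{gather*}
\cK_1\coloneqq\{L=0\}\ ,\qquad
\cK_2\coloneqq\{\bx\neq0\ :\ \bx\cdot\bp=0,\ |\bp|^2=rV'(r)\}\ ,\\
\cK_3\coloneqq\{z\in\Omega\ :\ \partial_L\Theta=0\}\ .
\end{gather*}
Thus $\cK_1$ and $\cK_2$ account for the rectilinear and the circular motions.
Following the usage of \cite{BFS}, by an \emph{analytic hypersurface} we mean
the zero set of a real analytic function which is defined on an open set and
does not vanish identically on any of its components.

\begin{theorem}\label{main}
Let $V$ be real analytic and neither Keplerian nor Harmonic. Then $\cK_1$,
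$\cK_2$ and $\cK_3$ are analytic hypersurfaces. For every compact set
$\cC\subset\R^6\setminus\cK$ invariant under the flow of $H$, there are
positive constants $\epsilon^*,C_1,\dots,C_4$ such that, if
$0<|\epsilon|<\epsilon^*$, every solution of $H_\epsilon$ starting in $\cC$
satisfies
\begin{equation}\label{est}
|L(t)-L(0)|\leq C_1|\epsilon|^{1/4}\ ,\qquad
|H(t)-H(0)|\leq C_2|\epsilon|^{1/4}
\end{equation}
for
\begin{equation}\label{time}
|t|\leq C_3\exp\bigl(C_4|\epsilon|^{-1/4}\bigr)\ .
\end{equation}
\end{theorem}

\begin{remark}
This is Theorem~1.1 of \cite{BFS}, without the assumptions (H1)--(H3) made
there on the behaviour of $V$ at the origin and on the equation
$r^3V'(r)=\ell$. Inside each action-angle domain of \cite{BFS}, our $\cK$ is
exactly the set where quasiconvexity fails (Lemma~\ref{criterion}).
\end{remark}

Invariance serves only to ensure that $\cC\subset\Omega$, and we have the
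following variant.

\begin{theorem}\label{single}
Let $V$ be as above. The estimates \eqref{est} hold for the times \eqref{time}
also when $\cC$ is an arbitrary compact subset of $\Omega\setminus\cK$, for
instance a single initial datum.
\end{theorem}

\begin{remark}
The open set $\Omega\setminus\cK$ contains almost every point whose orbit stays
in a compact subset of $\{\bx\neq0\}$. Indeed, if such an orbit has $L>0$ and
is not in $\Omega$, it is circular or asymptotic to a circular orbit. Then
$(H,L^2)$ lies on the curve $r\mapsto(V+rV'/2,\,r^3V')$, and the preimage of
this curve has measure zero.
\end{remark}

Let us compare the two proofs. In \cite{BFS} the phase space is divided into
domains bounded below by a minimum or by a maximum of the effective potential.
At a minimum, a Birkhoff normal form computed by symbolic manipulation gives
differential equations of orders four and six for $V$, and their common
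solutions are found by a further computer elimination. At a maximum, a normal
form at the saddle yields the asymptotics of the Arnold determinant. Here we
need no division into cases, no normal form and no computer. On the other hand,
we use the analyticity of $V$ on the whole half-line, which is assumed in
\cite{BFS} but is not needed for the computation at a minimum. As in
\cite{BFS}, the passage from quasiconvexity to stability is a quotation of
Nekhoroshev's theorem for superintegrable systems. No result of
\cite{BF17,BFS} is used.

Several of our ingredients come from the literature on Bertrand's theorem
\cite{Ber}. Comparing nearly circular orbits with very eccentric ones is
Bertrand's own idea; see also \cite[\S8]{Arn}, and \cite{FK04} for a proof by
normal forms. Abel's inversion \cite[\S12]{LL} is applied to that theorem, at
fixed angular momentum, in \cite{Tik,GBM}. The proof of Ortega and Rojas
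\cite{OR} combines the theory of isochronous potentials with analytic
continuation up to the boundary of the well. The inversion at fixed energy, and
the resulting formula \eqref{width}, are known in geometrical optics for
profiles with a single maximum \cite{THSB}. In Bertrand's problem, however,
$\Theta$ is constant from the start. Here it may be any function of the energy,
and the point of our argument is to exclude this dependence.

\medskip

The proof runs as follows. Quasiconvexity means $\partial_L\Theta\neq0$, so
suppose that $\Theta=\pi/n(E)$ on an open set. At fixed energy $E$, we show
that the orbits continue from a circular one all the way down to $L=0$, and
Abel's inversion gives the ratio of their apsidal distances. The limit $L\to0$
then shows that $E-V(r)$ behaves like $r^{n(E)-2}$ at the origin. Since $V$
does not depend on $E$, neither does $n$. The circular orbits now force
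$V'(r)=kr^{n^2-3}$, and the two pieces of information are compatible only for
$n=1$ and $n=2$.

\section{Generalized action-angle variables}\label{sec:aa}

The radial motion is governed by the potential $\Ve=V+L^2/(2r^2)$. We use the
variable $s=\ln r$ and put
\begin{equation}\label{f}
f_E(s)\coloneqq2e^{2s}\bigl(E-V(e^s)\bigr)\ ,
\end{equation}
an analytic function on $\R$. Along an orbit of energy $E$ and angular
momentum $L$,
\[
r^2p_r^2=2r^2(E-\Ve)=f_E(s)-L^2\ .
\]

\begin{definition}
Let $f\colon\R\to\R$ be analytic and let $L>0$. An interval $[a,b]$ with $a<b$
is a \emph{well} of $f$ at level $L$ if
\[
f(a)=f(b)=L^2\ ,\qquad f>L^2\ \text{ on }(a,b)\ ,\qquad f'(a)>0>f'(b)\ .
\]
\end{definition}

A point belongs to $\Omega$ if and only if $\ln r$ lies in a well of $f_E$ at
level $L$, where $E$ and $L$ are its energy and angular momentum. Two wells at
the same level are equal or disjoint. By the implicit function theorem, a well
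persists under small changes of $(E,L)$ and its endpoints vary analytically.
Along such a family of wells, the radial action and the apsidal angle are
\begin{equation}\label{GTheta}
G(E,L)=\frac1\pi\int_a^b\sqrt{f_E(s)-L^2}\,ds\ ,\qquad
\Theta(E,L)=\int_a^b\frac{L\,ds}{\sqrt{f_E(s)-L^2}}\ .
\end{equation}
Both are analytic. To see this, write $f_E(s)-L^2=(s-a)(b-s)\,w(s,E,L)$, with
$w$ analytic and positive for $s\in[a,b]$, and substitute
$s=a+(b-a)\sin^2\tau$. Differentiation gives the classical formul{\ae}
\begin{equation}\label{dG}
\partial_LG=-\frac{\Theta}{\pi}\ ,\qquad
\partial_EG=\frac1\pi\int_a^b\frac{e^{2s}\,ds}{\sqrt{f_E(s)-L^2}}>0\ .
\end{equation}

We need action-angle variables only for $(E,L)$ close to a given value.

\begin{lemma}\label{aa}
Let $z_0\in\Omega$, let $\cR$ be a sufficiently small open rectangle around
$(H(z_0),L(z_0))$, and continue the well of $z_0$ over $\cR$. Then
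\[
\cB\coloneqq\{(\bx,\bp)\ :\ (H,L)\in\cR\ ,\ a(H,L)\leq\ln r\leq b(H,L)\}
\]
is an open subset of $\Omega$ with the following properties.
\begin{itemize}
\item[(i)] $I=(I_1,I_2)\coloneqq(G(H,L),L)$ is a proper analytic map, with
  connected level sets, from $\cB$ onto a simply connected open set
  $\cA\subset\R^2$. Moreover $H=h\circ I$ with $h$ analytic on $\cA$.
\item[(ii)] $\cB$ is fibred by two-dimensional tori. Each of them has a
  neighbourhood with analytic coordinates $(p,q,I,\alpha)$, $\alpha\in\T^2$,
  in which the tori are the level sets of $(p,q,I)$ and the symplectic form is
  \[
  dp\wedge dq+dI_1\wedge d\alpha_1+dI_2\wedge d\alpha_2\ .
  \]
\end{itemize}
\end{lemma}

The proof is given in Section~\ref{sec:lemmas}.

\section{Statement of the quasiconvexity result and proof of
  stability}\label{sec:qc}

\begin{definition}
A function $h$ on an open subset of $\R^2$ is \emph{quasiconvex} at a point if,
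at that point, $dh\neq0$ and $d^2h(\eta,\eta)\neq0$ for all nonzero
$\eta\in\ker dh$.
\end{definition}

\begin{lemma}\label{criterion}
The function $h$ of Lemma~\ref{aa} is quasiconvex at $(G(E,L),L)$ if and only
if $\partial_L\Theta(E,L)\neq0$.
\end{lemma}

This too is proved in Section~\ref{sec:lemmas}. The heart of the matter is the
next theorem, which contains Theorem~3.1 of \cite{BFS} and is proved in
Section~\ref{sec:proof}.

\begin{theorem}\label{qc}
For every real analytic $V\colon(0,\infty)\to\R$, one of the following
alternatives holds:
\begin{itemize}
\item[(1)] $\partial_L\Theta$ does not vanish identically on any nonempty open
  subset of $\Omega$, so that in every action-angle domain the Hamiltonian is
  quasiconvex off an analytic hypersurface;
\item[(2)] $V$ is Keplerian or Harmonic.
\end{itemize}
\end{theorem}

We quote Nekhoroshev's theorem for superintegrable systems, due to Fass\`o
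\cite{Fas95} (see also \cite{Blaom,Fas05}), in the case of two actions. This is
the form in which it is applied in \cite{BF17,BFS}.

\begin{theorem}[Nekhoroshev, Fass\`o]\label{nek}
Let an open set $\cB\subset\R^6$, a map $I\colon\cB\to\cA$ and a Hamiltonian
$H=h\circ I$ have properties (i) and (ii) of Lemma~\ref{aa}. Let $h$ be
quasiconvex at every point of $\cA$, and let $P$ be real analytic on $\cB$.
Then for every compact $\cA_0\subset\cA$ there are positive constants
$\epsilon^*,c_1,c_2,c_3$ such that, if $0<|\epsilon|<\epsilon^*$, every
solution of $H+\epsilon P$ starting in $I^{-1}(\cA_0)$ remains in $\cB$ and
satisfies
\[
|I(t)-I(0)|\leq c_1|\epsilon|^{1/4}\qquad\text{for}\qquad
|t|\leq c_2\exp\bigl(c_3|\epsilon|^{-1/4}\bigr)\ .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{single}]
Given $z_0\in\cC$, apply Lemma~\ref{aa} with $\cR$ so small that
$\partial_L\Theta\neq0$ on $\cR$. By Lemma~\ref{criterion}, $h$ is quasiconvex
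on $\cA$. Apply Theorem~\ref{nek}, taking for $\cA_0$ a closed disc centred at
$I(z_0)$. Since $L=I_2$, and $H=h\circ I$ with $h$ Lipschitz near $\cA_0$, we
obtain \eqref{est} for the times \eqref{time} and for all initial data in a
neighbourhood of $z_0$. Finitely many such neighbourhoods cover $\cC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The sets $\cK_1$, $\cK_2$ and $\cK_3$ are the zero sets of the analytic
functions
\[
L^2\ ,\qquad(\bx\cdot\bp)^2+\bigl(|\bp|^2-rV'(r)\bigr)^2\ ,\qquad
\partial_L\Theta\ .
\]
None of them vanishes on a nonempty open set; for the third, this is
Theorem~\ref{qc}.

Consider an orbit in $\cC$. Since $\cC$ is compact and misses
$\cK_1\supset\{\bx=0\}$, the orbit has $L>0$ and $(r,p_r)$ stays in a compact
subset of $\{r>0\}$. In one degree of freedom, such a motion either is periodic
and nonconstant or has an equilibrium in its closure. In the second case $\cC$
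would contain a point with $p_r=0$ and $L^2=r^3V'(r)$, that is, a point of
$\cK_2$. Hence $\cC\subset\Omega\setminus\cK$, and Theorem~\ref{single}
applies.
\end{proof}

\section{Proof of Lemmas \ref{aa} and \ref{criterion}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{aa}]
The set $\cB$ is open, because $f_E-L^2$ is negative just outside $[a,b]$,
locally uniformly in $(E,L)$, whereas $r^2p_r^2\geq0$. The part of $\cB$ lying
over a compact subset of $\cR$ is closed and bounded. The part lying over a
point is the product of a closed curve in the $(r,p_r)$ plane and of the set of
orthonormal pairs $(\bx/r,\bL/L)$, so it is connected. Since $\partial_EG>0$,
the map $(E,L)\mapsto(G(E,L),L)$ is an analytic diffeomorphism of $\cR$ onto an
open set $\cA$. This gives (i), with $h$ defined by
\begin{equation}\label{h}
h(G(E,L),L)=E\ .
\end{equation}

The tori in (ii) are the level sets of $(H,\bL)$ in $\cB$. Given one of them,
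choose a vertical axis not parallel to $\bL$. Let $p$ be the vertical component
of $\bL$, $q$ the longitude of the ascending node, and $\theta$ the angle from
that node to $\bx$. Then $(p_r,r,L,\theta,p,q)$ are the classical polar-nodal
coordinates, in which
\[
\bp\cdot d\bx=p_r\,dr+L\,d\theta+p\,dq\ ,\qquad
H=\frac{p_r^2}{2}+\frac{L^2}{2r^2}+V(r)\ .
\]
So $H$ is the Hamiltonian of the planar problem in the variables
$(p_r,r,L,\theta)$. Replace these by the usual action-angle variables
\cite[\S50]{Arn}, whose actions are $\frac1{2\pi}\oint p_r\,dr=G$ and $L$, and
leave $(p,q)$ unchanged. This gives (ii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{criterion}]
Differentiating \eqref{h} in $E$ gives $\partial_{I_1}h=1/\partial_EG\neq0$.
Differentiating it in $L$ shows that $\eta=(\partial_LG,1)$ spans $\ker dh$. A
second differentiation in $L$, together with \eqref{dG}, gives
\[
d^2h(\eta,\eta)=-\partial_{I_1}h\;\partial_L^2G
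=\frac{\partial_L\Theta}{\pi\,\partial_EG}\ .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{qc}}\label{sec:proof}

\subsection{Orbits of a given energy}

In this subsection the energy is fixed, and we write $f$ for $f_E$. We use only
that $f$ is analytic on $\R$.

\begin{lemma}\label{abel}
Let $[a(L),b(L)]$ be a continuous family of wells of $f$, defined for $L$ in an
open interval, on which $\Theta$ has the constant value $\pi/n$. Then there are
$L_c>0$ and $c\in\R$ such that the family extends to all $L\in(0,L_c)$, with
\begin{equation}\label{width}
b(L)-a(L)=\frac2n\arccosh\frac{L_c}{L}\ ,
\end{equation}
and
\begin{equation}\label{top}
f(c)=L_c^2\ ,\qquad f'(c)=0\ ,\qquad f''(c)=-2n^2L_c^2\ .
\end{equation}
\end{lemma}

\begin{proof}
Extend the family to a maximal open interval $(L_-,L_c)\subset(0,\infty)$. By
analyticity, $\Theta=\pi/n$ on all of it. From $f(a)=f(b)=L^2$ we get
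\begin{equation}\label{ab}
a'=\frac{2L}{f'(a)}>0\ ,\qquad b'=\frac{2L}{f'(b)}<0\ .
\end{equation}
So the wells shrink as $L$ grows, and $L_c$ is finite because $f$ is bounded on
each of them.

\smallskip
\emph{The wells shrink to a point.} Let $J$ be their intersection. Then
$f\geq L_c^2$ on $J$, with equality at the endpoints. Suppose that $J$ has
positive length. By maximality it is not a well at level $L_c$, so it contains
a point $s_0$ with $f(s_0)=L_c^2$ and $f'(s_0)=0$. Hence
$f(s)\leq L_c^2+C(s-s_0)^2$ on $J$ for some $C>0$, and
\[
\frac\pi n=\Theta(L)\geq\int_J\frac{L\,ds}{\sqrt{L_c^2-L^2+C(s-s_0)^2}}
\longrightarrow+\infty\qquad\text{as }L\to L_c^-\ ,
\]
which is absurd. Therefore $J$ is a point $c$, and $f(c)=L_c^2$.

\smallskip
\emph{Abel's inversion.} Fix $L\in(L_-,L_c)$. As $\lambda$ runs from $L$ to
$L_c$, the points $a(\lambda)$ and $b(\lambda)$ move monotonically to $c$. Thus
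$f$ increases strictly on $[a(L),c]$ and decreases strictly on $[c,b(L)]$, and
the well at level $\lambda$ is the part of $[a(L),b(L)]$ where
$f\geq\lambda^2$. By Tonelli's theorem,
\begin{align*}
\int_L^{L_c}\frac{2\Theta(\lambda)\,d\lambda}{\sqrt{\lambda^2-L^2}}
&=\int_{a(L)}^{b(L)}ds\int_L^{\sqrt{f(s)}}
\frac{2\lambda\,d\lambda}{\sqrt{(\lambda^2-L^2)(f(s)-\lambda^2)}}\\
&=\pi\bigl(b(L)-a(L)\bigr)\ .
\end{align*}
Since $\Theta=\pi/n$, this is \eqref{width} on $(L_-,L_c)$.

As $c$ is a strict maximum of $f$, we have $L_c^2-f(s)\sim A(s-c)^{2m}$ with
$A>0$ and $m\geq1$. As $L\to L_c^-$, this expansion and \eqref{width} give,
respectively,
\[
b-a\sim2\left(\frac{L_c^2-L^2}{A}\right)^{1/(2m)}\ ,\qquad
b-a\sim\frac{2\sqrt{L_c^2-L^2}}{nL_c}\ .
\]
So $m=1$ and $A=n^2L_c^2$, which proves \eqref{top}.

\smallskip
\emph{The family reaches $L=0$.} Suppose that $L_->0$. By \eqref{width}, the
monotone functions $a$ and $b$ have finite limits as $L$ decreases to $L_-$.
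By \eqref{width} and \eqref{ab}, the sum
\[
\frac{2L}{|f'(a)|}+\frac{2L}{|f'(b)|}=-\frac{d}{dL}(b-a)
=\frac{2L_c}{nL\sqrt{L_c^2-L^2}}
\]
stays bounded. Hence $f'$ vanishes at neither limit, and the limiting interval
is a well at level $L_-$. This contradicts maximality.
\end{proof}

\subsection{Comparison of different energies}

Assume that $\partial_L\Theta$ vanishes on a nonempty open subset of $\Omega$.
By Lemma~\ref{aa} the map $(H,L)$ is open on $\Omega$, so there is a family of
wells over a rectangle in the $(E,L)$ plane on which
\[
\Theta(E,L)=\frac{\pi}{n(E)}\ ,\qquad n(E)>0\ .
\]
Let $\cE$ be the interval of energies of this rectangle. After shrinking $\cE$,
we may assume that no $E\in\cE$ is the limit of $V(r)$ as $r\to0^+$ or as
$r\to\infty$. We apply Lemma~\ref{abel} to $f_E$ for each $E\in\cE$.

\smallskip
\emph{Nearly rectilinear orbits.} Fix $E\in\cE$ and let $L$ decrease to $0$.
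The right endpoint $b(L)$ stays bounded. Otherwise it would sweep a half-line,
and the identity
\[
E-V(e^{b})=\tfrac12L^2e^{-2b}
\]
would give $V(r)\to E$ as $r\to\infty$. So $b(L)$ has a finite limit $b_0$. By
\eqref{width}, $a(L)$ then tends to $-\infty$, sweeping a half-line, and
\[
f_E(a)=L^2=\frac{L_c^2}{\cosh^2\bigl(n(b-a)/2\bigr)}
\sim4L_c^2\,e^{n(a-b_0)}\ .
\]
In view of \eqref{f}, this says that
\[
E-V(r)\sim\kappa(E)\,r^{n(E)-2}\qquad\text{as }r\to0^+\ ,
\]
with $\kappa(E)>0$. Since $V(r)$ does not tend to $E$, we have $n(E)\leq2$. If
$n(E)=2$ then $V$ is bounded near the origin, and if $n(E)<2$ then
$|V(r)|\sim\kappa(E)r^{n(E)-2}$. In both cases
\begin{equation}\label{exponent}
\lim_{r\to0^+}\frac{\ln\bigl(1+|V(r)|\bigr)}{\ln r}=n(E)-2\ .
\end{equation}
The left-hand side does not involve $E$. \emph{Hence $n$ is constant on $\cE$.}

\smallskip
\emph{Circular orbits.} Put $u(s)\coloneqq e^{3s}V'(e^s)$, so that
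$f_E'=2f_E-2u$. At the point $c=c(E)$ of Lemma~\ref{abel}, the relations
\eqref{top} become
\[
u(c)=f_E(c)=L_c^2>0\ ,\qquad u'(c)=n^2u(c)\ .
\]
The equation $f_E(c)=u(c)$ determines $E$ from $c$, so distinct energies give
distinct points $c(E)$. The analytic function $u'-n^2u$ thus has uncountably
many zeros, and vanishes identically. Therefore
\begin{equation}\label{power}
V'(r)=k\,r^{n^2-3}\qquad\text{for all }r>0\ ,\qquad k>0\ .
\end{equation}

\smallskip
\emph{Conclusion.} For the potential \eqref{power}, the limit in
\eqref{exponent} equals $n^2-2$ if $n^2<2$, and $0$ if $n^2\geq2$ (including
the logarithmic case $n^2=2$). Hence
\[
n=\min\{n^2,2\}\ .
\]
The positive solutions are $n=1$ and $n=2$. By \eqref{power}, $V$ is Keplerian
in the first case and Harmonic in the second. Theorem~\ref{qc} is proved.\qed

\appendix

\section{Bertrand's theorem}

As in \cite{BFS}, the quasiconvexity result contains a local form of Bertrand's
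theorem.

\begin{corollary}
Let $V$ be real analytic on $(0,\infty)$. If all the orbits through some
nonempty open subset of $\Omega$ are periodic, then $V$ is Keplerian or
Harmonic.
\end{corollary}

\begin{proof}
On that set the continuous function $\Theta/\pi$ takes only rational values, so
it is locally constant. This excludes alternative (1) of Theorem~\ref{qc}.
\end{proof}

\end{document}
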